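\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[nomarginpar]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A Short Proof for the Subelliptic No-Sign Obstacle Problem]
{A Short Proof of Optimal Regularity in the No-Sign Obstacle Problem
for the Sub-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Magnani and Minne that solutions of
\[
\Delta_H u=f\chi_{\{u\ne0\}}
\]
in a stratified group are locally $C^{1,1}_H$ whenever the potential
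$f*\Gamma$ is $C^{1,1}_H$. At a point where $u\neq0$, we estimate the
horizontal Hessian by splitting a potential at a single radius, which
depends only on the point and on the set $\{u=0\}$. The radius is chosen
following the proof of Cotlar's inequality for non-doubling measures.
The argument needs no $BMO$ estimates, approximating polynomials or
iteration. From the linear theory it uses only the homogeneity of the
fundamental solution $\Gamma$, the $L^2$ estimate for second order
derivatives and the smoothness of harmonic functions.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the boundedness of the second order horizontal
derivatives of solutions to the \emph{no-sign obstacle-type problem}
\begin{equation}\label{eq:problem}
\Delta_H u=f\chi_{\{u\ne0\}},
\end{equation}
where $\Delta_H$ is the sub-Laplacian of a stratified group $\G$. We write
$\Gamma$ for its fundamental solution and $B_r$ for the
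Carnot--Carath\'eodory balls centered at the identity. The remaining
notation is fixed in Section~\ref{sec:basic}.

In Euclidean space, equation \eqref{eq:problem} with constant $f$ was
studied by Sakai \cite{Sak91} in the plane and by Caffarelli, Karp and
Shahgholian \cite{CKS00} in all dimensions; see also the monograph
\cite{PSU12}. Andersson, Lindgren and Shahgholian \cite{ALS13} proved that
solutions are $C^{1,1}$ as soon as the Newtonian potential of $f$ is.
Figalli and Shahgholian \cite{FS14} then treated fully nonlinear equations.
In stratified groups, optimal regularity for the obstacle problem, where
$u\ge0$, is due to Danielli, Garofalo and Salsa \cite{DGS03}. The sign
condition was removed by Magnani and Minne \cite[Theorem~1.1]{MM22}, and
our purpose is to give a simpler proof of their result.

\begin{thm}[$C^{1,1}_H$ regularity]\label{thm:main}
Suppose that $f$ is locally summable in $B_1$, that
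$f*\Gamma\in C^{1,1}_H(B_1)$, and that $u\in L^\infty(B_1)$ satisfies
\eqref{eq:problem} in $B_1$ in the sense of distributions. Then $u$ has a
representative in $C^{1,1}_H(B_{1/4})$, and
\[
\|D_h^2u\|_{L^\infty(B_{1/4})}\le
C\left(\|D_h^2(f*\Gamma)\|_{L^\infty(B_1)}+\|u\|_{L^\infty(B_1)}\right)
\]
with a universal constant $C$.
\end{thm}

The proof in \cite{MM22}, which is the only earlier one we know of, follows
the scheme of \cite{ALS13,FS14}. It starts from subelliptic $BMO$ estimates,
constructs an approximating harmonic polynomial at each scale, and proves a
growth estimate for the error. Auxiliary Dirichlet problems then show that
the density of $\Lambda=\{u=0\}$ decays at the scales where the polynomial
is large. A dichotomy, Caffarelli's polynomial iteration \cite{Caf89} and a
theorem on almost everywhere second order differentiability complete the
argument.

None of these steps is needed below. Up to terms with locally bounded
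Hessian, $u$ is the potential of $f\chi_\Lambda$. Since $D_h^2u=0$ almost
everywhere on $\Lambda$, only points $x\notin\Lambda$ have to be considered,
and at such points the Hessian of this potential is an absolutely convergent
integral. We choose a radius $R$ that maximizes
\[
r\longmapsto \frac{|\Lambda\cap B_r(x)|}{r^{Q+1}},
\]
where $Q$ is the homogeneous dimension. Below the scale $R$ the density of
$\Lambda$ decays linearly, by the very definition of $R$, so the nearby part
of the integral is bounded. At the scale $R$ the measure of $\Lambda$ is
doubling. The $L^2$ estimate then allows us to compare the Hessian at $x$
with its values on $\Lambda\cap B_R(x)$, where it is known to be bounded.

This use of a doubling radius is borrowed from non-homogeneous harmonic
analysis. It is the mechanism in the proof of Cotlar's inequality by
Nazarov, Treil and Volberg \cite{NTV98} (the Key Lemma of the arXiv
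version), who credit the inspiration to David and Mattila \cite{DM00}.
There one takes the first doubling radius in a geometric sequence, and
maximizing a quotient is a convenient variant. Jaye and Nazarov
\cite[Lemma~6.2]{JN13} use the same mechanism to bound the potentials of
reflectionless measures. Our Proposition~\ref{prop:key} is a local statement
of this kind, and we prove it in full. On the free boundary side, the idea
of testing an integral estimate for the Hessian on $\Lambda$ comes from
\cite{ALS13}, and the observation that only a bound for the Hessian on
$\Lambda$ matters comes from \cite{FS14}. The contribution of this note is
to show that the doubling radius argument replaces the whole scheme
described above.

Section~\ref{sec:basic} recalls the classical facts that we use.
In Section~\ref{sec:prep} we choose the radius and prove the estimate for
potentials. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}.

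\section{Basic facts and notation}\label{sec:basic}

Let $\G$ be a \emph{stratified group}, that is, a connected and simply
connected Lie group whose Lie algebra splits as
$V_1\oplus\dots\oplus V_\iota$, with $[V_1,V_j]=V_{j+1}$ and
$V_{\iota+1}=\{0\}$. We fix a basis $X_1,\dots,X_m$ of $V_1$, viewed as left
invariant vector fields, and set $Q=\sum_j j\dim V_j$. As in \cite{MM22},
the fundamental solution is required to vanish at infinity, which means that
$Q\ge3$; see however Remark~\ref{rem:final}. A constant is \emph{universal}
if it depends only on $\G$ and on $X_1,\dots,X_m$. The letter $C$ denotes
universal constants that may change from line to line.

An absolutely continuous curve $\gamma:[0,L]\to\G$ is \emph{admissible} if
$\dot\gamma=\sum_j b_jX_j(\gamma)$ with $\sum_j b_j^2\le1$ a.e. The
\emph{Carnot--Carath\'eodory distance} $d(x,y)$ is the infimum of the times
$L$ in which an admissible curve can join $x$ to $y$. It induces the
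topology of $\G$, and it is left invariant and $1$-homogeneous under the
dilations of $\G$. Its open balls are denoted by $B_r(x)$. If $|\cdot|$ is
the Haar measure and $\omega=|B_1|$, then
\begin{equation}\label{eq:volume}
|B_r(x)|=\omega r^Q,\qquad\text{and hence}\qquad
\int_{\G\setminus B_r(x)}\frac{d\xi}{d(x,\xi)^{Q+1}}=\frac{Q\omega}{r}.
\end{equation}

Derivatives are taken in the sense of distributions. We write
\[
\nabla_hu=(X_ju)_j,\qquad D_h^2u=(X_iX_ju)_{i,j},\qquad
D_h^3u=(X_lX_iX_ju)_{l,i,j},
\]
and use the Euclidean norm for these arrays. The \emph{sub-Laplacian} is
$\Delta_H=\sum_jX_j^2$, so that $|\Delta_Hu|\le\sqrt m\,|D_h^2u|$.

\begin{defn}[Folland--Stein spaces]
For an open set $\Omega\subset\G$, we write $u\in C^1_H(\Omega)$ if $u$ and
$\nabla_hu$ are continuous in $\Omega$. We write $u\in C^{1,1}_H(\Omega)$ if
in addition $\nabla_hu$ is Lipschitz in $\Omega$ with respect to $d$.
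\end{defn}

Difference quotients along the flows of the $X_i$ show that
$D_h^2u\in L^\infty(\Omega)$ for every $u\in C^{1,1}_H(\Omega)$. We also
need three standard facts of first order calculus.

\begin{lem}\label{lem:calculus}
\leavevmode
\begin{enumerate}
\item[(a)] If $\varphi$ is smooth in $B_r(x)$, then
$|\varphi(y)-\varphi(x)|\le r\sup_{B_r(x)}|\nabla_h\varphi|$ for all
$y\in B_r(x)$.
\item[(b)] If $\varphi$ is continuous in $B_{1/2}$ and
$\nabla_h\varphi\in L^\infty(B_{1/2})$, then $\varphi$ is Lipschitz in
$B_{1/4}$.
\item[(c)] If $\varphi$ and $X_j\varphi$ are locally summable in an open
set, then $X_j\varphi=0$ a.e.\ on $\{\varphi=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), integrate along an admissible curve from $x$ to $y$ with $L<r$;
such a curve stays in $B_r(x)$. For (b), note that an almost minimizing
curve between two points of $B_{1/4}$ has $L<1/2$, so it stays in $B_{1/2}$.
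Integrate along it after mollifying $\varphi$ by convolution on the left,
which commutes with $\nabla_h$. For (c), take local coordinates in which
$X_j=\partial_1$. Then $\varphi$ is absolutely continuous on almost every
line in this direction, and the derivative of an absolutely continuous
function of one variable vanishes a.e.\ on its zero set.
\end{proof}

The \emph{fundamental solution} $\Gamma$ satisfies
$\Delta_H\Gamma=-\delta_0$. Away from the identity it is smooth, positive
and homogeneous of degree $2-Q$; see \cite[Theorem~2.1]{Fol75} and
\cite[Chapter~5]{BLU07}. The \emph{potential} of a summable function $g$
with bounded support is
\[
g*\Gamma(x)=\int_\G g(\xi)\,\Gamma(\xi^{-1}x)\,d\xi,
\qquad\text{and}\qquad \Delta_H(g*\Gamma)=-g.
\]
Functions on $B_1$ are extended by zero. Since $\Gamma$ has a positive lower
bound on $B_2$, the existence of $f*\Gamma$ in Theorem~\ref{thm:main} forces
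$f\in L^1(B_1)$, so the last identity applies to $f$.

Suppose now that $g$ is also bounded. By homogeneity, $\Gamma$ and
$\nabla_h\Gamma$ are locally summable, and therefore
$g*\Gamma\in C^1_H(\G)$. If $g$ vanishes near $x$, then $g*\Gamma$ is smooth
near $x$ and can be differentiated under the integral sign. As
$D_h^k\Gamma$ is homogeneous of degree $2-Q-k$, at such points we obtain
\begin{equation}\label{eq:kernel}
|D_h^k(g*\Gamma)(x)|\le C\int_\G\frac{|g(\xi)|}{d(x,\xi)^{Q+k-2}}\,d\xi,
\qquad k=2,3.
\end{equation}

Finally, we quote two classical theorems on the linear equation.

\begin{thm}[$L^2$ estimate, \cite{Fol75}]\label{thm:L2}
If $g\in L^\infty(\G)$ has bounded support, then
$D_h^2(g*\Gamma)\in L^2(\G)$ and
\[
\|D_h^2(g*\Gamma)\|_{L^2(\G)}\le C\|g\|_{L^2(\G)}.
\]
\end{thm}

This is \cite[Proposition~1.9]{Fol75} with $p=2$, applied to the
distributions $X_iX_j\Gamma$, which are kernels of type $0$ in the
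terminology of that paper. In $\R^n$ it follows from Plancherel's theorem.

\begin{thm}[Harmonic functions, \cite{Hor67}]\label{thm:harmonic}
If $\vartheta\in L^1(B_1)$ and $\Delta_H\vartheta=0$ in $B_1$, then
$\vartheta$ has a smooth representative and
\[
\|D_h^2\vartheta\|_{L^\infty(B_{3/4})}\le C\|\vartheta\|_{L^1(B_1)}.
\]
\end{thm}

The smoothness is H\"ormander's theorem. The estimate follows from it by the
closed graph theorem, because the harmonic functions form a closed subspace
of $L^1(B_1)$.

\section{Preparatory results}\label{sec:prep}

We begin with the choice of the radius, which uses only the volume of balls.
We then show that the Hessian of a potential is controlled by its values on
the set that carries the density.

\begin{lem}[Choice of the radius]\label{lem:radius}
Let $E\subset\G$ be measurable with $0<|E|<\infty$, let $x$ have positive
distance from $E$, and set $\mu(r)=|E\cap B_r(x)|$. Then there is $R>0$ such
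that
\begin{equation}\label{eq:doubling}
0<\mu(2R)\le2^{Q+1}\mu(R)
\end{equation}
and
\begin{equation}\label{eq:near}
\int_{E\cap B_\rho(x)}\frac{d\xi}{d(x,\xi)^Q}
\le2^{Q+1}\omega\,\frac{\rho}{R}\qquad\text{for every }\rho>0.
\end{equation}
\end{lem}

\begin{proof}
The function $\mu(r)/r^{Q+1}$ is continuous on $(0,\infty)$, by
\eqref{eq:volume}. It vanishes for small $r$, tends to zero as $r\to\infty$
and is not identically zero. It therefore attains a positive maximum at some
$R>0$, and
\[
\mu(r)\le\Big(\frac rR\Big)^{Q+1}\mu(R)\le\frac{\omega\,r^{Q+1}}{R}
\qquad\text{for every }r>0.
\]
The first inequality with $r=2R$ gives \eqref{eq:doubling}. Moreover, the
integral of $d(x,\cdot)^{-Q}$ over $E\cap(B_r(x)\setminus B_{r/2}(x))$ is at
most $(2/r)^Q\mu(r)\le2^Q\omega r/R$. Summing over $r=2^{-k}\rho$, $k\ge0$,
gives \eqref{eq:near}.
\end{proof}

\begin{prop}[Hessian bound for potentials]\label{prop:key}
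Let $E$ be a relatively closed subset of $B_1$, and let $g\in L^\infty(\G)$
vanish outside $E$. Suppose that, for some $M\ge0$,
\[
|g|\le M\quad\text{a.e.\ in }E,\qquad
|D_h^2(g*\Gamma)|\le M\quad\text{a.e.\ in }E\cap B_{3/4}.
\]
Then $|D_h^2(g*\Gamma)|\le CM$ a.e.\ in $B_{1/2}$, where $C$ is universal.
\end{prop}

\begin{proof}
Write $Tg=D_h^2(g*\Gamma)$. There is nothing to prove if $g=0$ a.e., so we
may assume that $|E|>0$ and, by linearity, that $M=1$. On $E\cap B_{1/2}$
the conclusion holds by hypothesis. Fix $x\in B_{1/2}\setminus E$. This
point has positive distance from $E$, so $Tg$ is smooth near $x$, and it
suffices to show that $|Tg(x)|\le C$. Let $\mu$ and $R$ be as in
Lemma~\ref{lem:radius}.

If $R>1/4$, then \eqref{eq:kernel} and \eqref{eq:near} with $\rho=2$ give
$|Tg(x)|\le C$, because $E\subset B_2(x)$.

Assume now that $R\le1/4$. The set $A=E\cap B_R(x)$ is then contained in
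$E\cap B_{3/4}$, and $|A|=\mu(R)>0$. Put $g_1=g\chi_{B_{2R}(x)}$ and
$g_2=g-g_1$. For a.e.\ $y\in A$ we have $|Tg_1(y)+Tg_2(y)|\le1$, and hence
\begin{equation}\label{eq:split}
|Tg(x)|\le|Tg_1(x)|+|Tg_2(x)-Tg_2(y)|+|Tg_1(y)|+1.
\end{equation}

For the first term on the right, \eqref{eq:kernel} and \eqref{eq:near} with
$\rho=2R$ give
\[
|Tg_1(x)|\le C\int_{E\cap B_{2R}(x)}\frac{d\xi}{d(x,\xi)^Q}\le C.
\]

For the second term, note that $d(z,\xi)\ge d(x,\xi)/2$ whenever
$z\in B_R(x)$ and $\xi\notin B_{2R}(x)$. By \eqref{eq:kernel} and
\eqref{eq:volume},
\[
\sup_{B_R(x)}|D_h^3(g_2*\Gamma)|
\le C\int_{\G\setminus B_{2R}(x)}\frac{d\xi}{d(x,\xi)^{Q+1}}\le\frac CR.
\]
Thus $|Tg_2(x)-Tg_2(y)|\le C$ for all $y\in A$, by
Lemma~\ref{lem:calculus}(a).

The third term is bounded on average. Since
$|g_1|\le\chi_{E\cap B_{2R}(x)}$ a.e., the Cauchy--Schwarz inequality,
Theorem~\ref{thm:L2} and \eqref{eq:doubling} give
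\[
\frac1{|A|}\int_A|Tg_1(y)|\,dy\le\frac{\|Tg_1\|_{L^2(\G)}}{|A|^{1/2}}
\le C\left(\frac{\mu(2R)}{\mu(R)}\right)^{1/2}\le C.
\]
Averaging \eqref{eq:split} over $y\in A$, we obtain $|Tg(x)|\le C$.
\end{proof}

\section{Proof of \texorpdfstring{$C^{1,1}_H$}{C(1,1)} regularity}
\label{sec:proof}

It remains to apply Proposition~\ref{prop:key} to the \emph{coincidence set}
\[
\Lambda=\{x\in B_1:u(x)=0\}.
\]
We obtain the following statement, which contains Theorem~\ref{thm:main}
because $\|u\|_{L^1(B_1)}\le\omega\|u\|_{L^\infty(B_1)}$.

\begin{thm}[$C^{1,1}_H$ regularity]\label{thm:regularity}
Let $f$ be as in Theorem~\ref{thm:main}, and let $u\in L^1(B_1)$ satisfy
\eqref{eq:problem} in $B_1$ in the sense of distributions. Then $u$ has a
representative in $C^{1,1}_H(B_{1/4})$, and
\[
\|D_h^2u\|_{L^\infty(B_{1/2})}\le CK,\qquad\text{where}\quad
K=\|D_h^2(f*\Gamma)\|_{L^\infty(B_1)}+\|u\|_{L^1(B_1)}
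\]
and $C$ is universal.
\end{thm}

\begin{proof}
From $f=-\Delta_H(f*\Gamma)$ we get $|f|\le\sqrt m\,K$ a.e. Set
$g=f\chi_\Lambda$ and $\vartheta=u+(f-g)*\Gamma$. Equation
\eqref{eq:problem} reads $\Delta_Hu=f-g$, so $\Delta_H\vartheta=0$ in $B_1$.
Furthermore,
\[
\|\vartheta\|_{L^1(B_1)}
\le\|u\|_{L^1(B_1)}+\omega\|f\|_{L^\infty(B_1)}\|\Gamma\|_{L^1(B_2)}\le CK.
\]
By Theorem~\ref{thm:harmonic}, $\vartheta$ has a smooth representative.
Setting $v=\vartheta-f*\Gamma$, the same theorem gives
\begin{equation}\label{eq:decomposition}
u=v+g*\Gamma\quad\text{a.e.\ in }B_1,\qquad
\|D_h^2v\|_{L^\infty(B_{3/4})}\le CK.
\end{equation}

We choose $v+g*\Gamma$ as the representative of $u$. This changes $\Lambda$
and $g$ only on a null set. Since $f$ and $g$ are bounded, their potentials
belong to $C^1_H(\G)$ and have Hessians in $L^2(\G)$. Therefore
$u\in C^1_H(B_1)$ and $D_h^2u\in L^2_{\mathrm{loc}}(B_1)$. In particular,
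$\Lambda$ is relatively closed in $B_1$.

Lemma~\ref{lem:calculus}(c), applied first to $u$ and then to each $X_ju$,
shows that $D_h^2u=0$ a.e.\ on $\Lambda$. By \eqref{eq:decomposition},
\[
|D_h^2(g*\Gamma)|=|D_h^2v|\le CK\qquad\text{a.e.\ in }\Lambda\cap B_{3/4}.
\]
Proposition~\ref{prop:key} with $E=\Lambda$ now yields
$|D_h^2(g*\Gamma)|\le CK$ a.e.\ in $B_{1/2}$. Using
\eqref{eq:decomposition} again, we conclude that $|D_h^2u|\le CK$ a.e.\ in
$B_{1/2}$. Finally, each $X_ju$ is Lipschitz in $B_{1/4}$ by
Lemma~\ref{lem:calculus}(b), so $u\in C^{1,1}_H(B_{1/4})$.
\end{proof}

\begin{rem}\label{rem:final}
The homogeneity of $\Gamma$ was used only through the local summability of
$\Gamma$ and $\nabla_h\Gamma$, the bounds \eqref{eq:kernel} and
Theorem~\ref{thm:L2}. These also hold for the logarithmic kernel of $\R^2$.
The argument therefore proves the Euclidean $C^{1,1}$ theorem of
\cite{ALS13} in every dimension $n\ge2$.
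\end{rem}

\end{document}
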